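\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{Gromov--Witten invariants of symplectic quotients\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ev}{{\rm ev}}
\newcommand{\bev}{\overline{\rm ev}}
\newcommand{\GW}{{\rm GW}}
\newcommand{\QH}{{\rm QH}}
\newcommand{\dvol}{{\rm dvol}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
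\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\begin{document}
\maketitle

\begin{abstract}
Gaio and Salamon proved that the genus zero vortex invariants of a monotone
Hamiltonian group action agree, on products of classes of low degree, with the
Gromov--Witten invariants of the symplectic quotient. We give a short proof of
their theorem under the same hypotheses. For a suitable tame almost complex
structure, the vortex equations near the zero set of the moment map split into the
Cauchy--Riemann equation in the quotient and one semilinear equation, which is
governed by the maximum principle. The proof uses neither a singular implicit
function theorem nor vortices on the plane.
\end{abstract}

\section{Introduction}\label{sec:intro}

A theorem of Gaio and Salamon~\cite{GS} compares two counts attached to a
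Hamiltonian $G$-manifold $M$ with symplectic quotient $\bar M$. Pseudoholomorphic
spheres in $\bar M$ give the Gromov--Witten invariants, and solutions of the vortex
equations in $M$ give the invariants $\Phi$ of~\cite{CGS,CGMS,M2}. In the monotone
case the two counts agree on products of classes of low degree, and this leads to a
ring homomorphism from $H^*_G(M)$ to the quantum cohomology of $\bar M$.

The proof in~\cite{GS} is a singular perturbation analysis of about a hundred pages,
carried out for a general almost complex structure on $M$. The invariants do not
depend on that structure. We choose it so that every vortex with values near the
zero set of the moment map projects to an \emph{exactly} holomorphic curve in
$\bar M$. Most of the analysis then becomes unnecessary. We first describe the setting.

\subsection*{Vortex invariants}

Let $G$ be a compact connected Lie group with an invariant inner product on its
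Lie algebra $\g$. Let $(M,\om)$ be a connected Hamiltonian $G$-manifold with
equivariant moment map $\mu:M\to\g$, so that the infinitesimal action satisfies
$\iota(X_\eta)\om=d\inner{\mu}{\eta}$. Throughout, $\Sigma$ is the round sphere of
area one. Given a principal $G$-bundle $P\to\Sigma$ and a family
$J=\{J_z\}_{z\in\Sigma}$ of invariant almost complex structures on $M$, the
\emph{vortex equations} for an equivariant map $u:P\to M$ and a connection $A$ are
\begin{equation}\label{eq:vortex}
   \bar\p_{J,A}(u)=0,\qquad *F_A+\eps^{-2}\mu(u)=0 .
\end{equation}
Here $\bar\p_{J,A}(u)$ is the $(0,1)$-part of $d_Au:=du+X_A(u)$. The parameter
$\eps\in(0,1]$ has the effect of giving $\Sigma$ the area $\eps^{-2}$.
The hypotheses of~\cite{GS} are as follows.

\begin{description}
\item[(H1)] {\it $\mu$ is proper and $G$ acts freely on $Z:=\mu^{-1}(0)$.
In particular zero is a regular value.}
\item[(H2)] {\it $\om$ vanishes on $\pi_2(M)$. For some invariant $\om$-compatible
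almost complex structure $J_0$ and some proper invariant function
$f:M\to[0,\infty)$, the Hessian of $f$ in the metric $\om(\cdot,J_0\cdot)$ is
positive definite and $df(x)J_0X_{\mu(x)}(x)\ge0$ at all points $x$ outside a
compact set.}
\end{description}

Let $\Vv$ be the set of discs $v:D\to M$ whose boundary has the form
$v(e^{it})=g(t)x$, with $x\in Z$ and $g$ a loop in $G$. In a trivialization of
$v^*TM$ the maps $g(t):T_xM\to T_{g(t)x}M$ form a loop of symplectic matrices. Let
${\rm m}(v)$ be its Maslov index, and let $N\le\infty$ be the infimum of the positive
values of ${\rm m}$.

\begin{description}
\item[(H3)] {\it For some $\tau>0$, all $v\in\Vv$ satisfy
$\int_Dv^*\om=\tau\,{\rm m}(v)$.}
\end{description}

The quotient $(\bar M,\bar\om)$, $\bar M:=Z/G$, is a closed symplectic manifold. We
assume it is nonempty and write $2n$ for its dimension. The inclusion of $Z$ in $M$
induces the Kirwan maps $H^*_G(M)\to H^*(\bar M)$ and $H_*(\bar M)\to H_*^G(M)$,
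both denoted by $\kappa$. A class $B\in H_2^G(M;\Z)$ determines $P$ up to
isomorphism. Put
$$
   E(B):=\inner{[\om-\mu]}{B},\qquad d(B):=2n+2\inner{c_1^G(TM)}{B}.
$$
The space $\Mm^\eps$ of gauge equivalence classes of solutions
of~(\ref{eq:vortex}) in the class $B$ has expected dimension $d(B)$. Integration
over it, for small $\eps$, defines $\Phi_B:H_G^{d(B)}(M;\Z)\to\Z$;
see Section~\ref{sec:moduli}. We write $\GW_{\bar B}$ for the genus zero
Gromov--Witten invariant of $\bar M$ with fixed marked points.

\subsection*{The comparison theorem}

\begin{thmA}[Gaio--Salamon]
Assume {\rm(H1--3)}. Let $\bar B\in H_2(\bar M;\Z)$ and $B:=\kappa(\bar B)$. If
$\alpha_1,\dots,\alpha_k\in H^*_G(M;\Z)$ have degrees $m_i<2N$ with
$\sum_im_i=d(B)$, then
$$
   \Phi_B(\alpha_1\smile\cdots\smile\alpha_k)
   =\GW_{\bar B}(\kappa(\alpha_1),\dots,\kappa(\alpha_k)).
$$
\end{thmA}

\noindent{\bf Remarks.} {\bf(i)} This is Theorem~A in the preprint version
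of~\cite{GS} and Theorem~1.1 in the published version. No result of that paper is
used below.

\smallskip\noindent{\bf(ii)} Vortices in the class $B$ correspond to curves in all
the classes of $\kappa^{-1}(B)$. That only one class appears in the formula reflects
the injectivity of $\kappa$ on $H_2(\bar M;\Z)$, which is used tacitly in~\cite{GS}.
Modulo torsion it follows from Kirwan's theorem~\cite{K}. We prove the integral
statement in Appendix~\ref{app:kirwan}.

\smallskip\noindent{\bf(iii)} Gaio and Salamon also describe the limit $\eps\to0$
for general $J$. We do not reprove those intermediate results.

\subsection*{Quantum cohomology}

In this subsection cohomology is integral and taken modulo torsion. Let $\Lambda$ be
the Novikov ring of $H_2(\bar M;\Z)$ and $\QH^*(\bar M)=H^*(\bar M)\otimes\Lambda$.
For $a\in\QH^*(\bar M)$ let $\GW_{\bar B}(a)$ be the integral over $\bar M$ of the
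coefficient of $e^{\bar B}$. By the gluing theorem~\cite[Chapters~10, 11]{MS1},
$\GW_{\bar B}(a_1,\dots,a_k)=\GW_{\bar B}(a_1*\cdots*a_k)$. The following
consequence and its deduction are from~\cite{GS}.

\begin{corA}
Assume {\rm(H1--3)} and that the classes of degree less than $2N$ generate
$H^*_G(M)$. Then exactly one ring homomorphism
$\varphi:H^*_G(M)\to\QH^*(\bar M)$ agrees with $\kappa$ in these degrees, and
$\Phi_{\kappa(\bar B)}=\GW_{\bar B}\circ\varphi$ for all $\bar B$.
\end{corA}

\begin{proof}
Let $r$ be a noncommutative polynomial in classes of degree less than $2N$. Let
$r_\smile\in H^*_G(M)$ be its value for the cup product, and $r_*\in\QH^*(\bar M)$
its value for the quantum product after applying $\kappa$ to each variable. By
Theorem~A, $\Phi_{\kappa(\bar B)}(r_\smile)=\GW_{\bar B}(r_*)$. Since $\kappa$ is
onto over $\Q$~\cite{K}, induction on the degree shows that the elements $r_*$ span
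$\QH^*(\bar M)\otimes\Q$ over $\Lambda\otimes\Q$. If $r_\smile=0$, then
$\GW_{\bar B}(r_**s_*)=0$ for all $s$ and $\bar B$, so $r_*=0$ by Poincar\'e
duality. Hence $\varphi(r_\smile):=r_*$ is well defined.
\end{proof}

The same induction shows that, after extension of scalars to $\Lambda$, the map
$\varphi$ is onto with any coefficients for which $\kappa$ is.

\subsection*{Outline of the proof}

A neighbourhood $U$ of $Z$ is the product of $Z$ with a ball in $\g$. Given $\bar J$
on $\bar M$, we take the obvious split almost complex structure on $U$. It is in
general not compatible with $\om$, but it is tame, and this suffices for the
definition of $\Phi$. For a pair $(u,A)$ with values in $U$, the vortex equations then
say that the projection $\bar u$ is $\bar J$-holomorphic, that $A$ is given by an
explicit formula, and that $\xi=\mu(u)$ solves
$$
   \nabla^*\nabla\xi+\eps^{-2}\xi+\tfrac12*[\nabla\xi\wedge\nabla\xi]+h=0 .
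$$
Here $\nabla$ and $h$ depend only on $\bar u$. For a torus the equation is linear.

Theorem~B asserts that this equation has exactly one solution. Theorem~C asserts
that the resulting vortex is regular and is oriented like $\bar u$. Theorem~D asserts
that every vortex which contributes to the invariant takes values in $U$ when $\eps$
is small. The three theorems are stated in Section~\ref{sec:model} and proved in
Sections~\ref{sec:B}--\ref{sec:D}. Theorem~A follows in Section~\ref{sec:A}.

In~\cite{GS} a vortex projects only to an approximately holomorphic curve. The
correspondence between vortices and curves therefore requires linear and quadratic
estimates in weighted norms, a Newton iteration, a slice theorem and a tubular
neighbourhood theorem, all uniform in $\eps$. Here the correspondence is the
projection itself. Moreover, \cite{GS} distinguishes three kinds of bubbles and
studies the decay of vortices on the plane. We do not identify the bubbles. Stokes'
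theorem on a circle of fixed radius shows that the energy lost at a point is the area
of a disc in $\Vv$. We keep two ideas from~\cite{GS}: the exclusion of spheres in $M$
by rescaling, and the final dimension count.

Later work has aimed at more general statements, using vortices on the plane.
Ziltener~\cite{Z} developed their bubbling and Fredholm theory, Woodward~\cite{W}
proved an adiabatic limit theorem for algebraic targets, and Xu~\cite{X2} constructed
the quantum Kirwan map for contractible monotone targets.

The closest precedents for our method concern K\"ahler targets. There the complexified
group reduces the vortex equations to a second order equation over a fixed
holomorphic object~\cite{Ta,Br,M1}. For linear circle actions the limit $\eps\to0$
was studied in this way in~\cite{HJS,X1,Li}. Woodward and Xu~\cite{WX} use almost
complex structures adapted to the projection onto a K\"ahler quotient. Our tame
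structure plays the role of the complexified action. Frauenfelder~\cite[Appendix~A]{F}
avoids a finite dimensional adiabatic limit by deforming the data near the constraint.
The interpolation argument in Section~\ref{sec:B} and the proof of Lemma~\ref{le:bad}
are standard devices of Ginzburg--Landau theory~\cite{BBH1,BBH2}.

\section{Moduli spaces}\label{sec:moduli}

This section collects the facts that enter the definitions of the two invariants.
From now on (H1--3) hold and $B=\kappa(\bar B)$ is fixed.

Clutching turns a disc $v\in\Vv$ into a sphere in $M_G:=M\times_GEG$, on which
$[\om-\mu]$ and $c_1^G(TM)$ take the values $\int v^*\om$ and ${\rm m}(v)$. Up to
homotopy every sphere in $M_G$ arises in this way: move its value at one point into
$Z$ and trivialize the bundle over the complement. Thus (H3) gives
\begin{equation}\label{eq:monotone}
   d(B')=2n+2E(B')/\tau\qquad\mbox{for every spherical class }B'\in H_2^G(M;\Z).
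\end{equation}
Since $\kappa[\om-\mu]=[\bar\om]$ and $\kappa(c_1^G(TM))=c_1(T\bar M)$, the quotient
is spherically monotone.

\subsection*{Pseudoholomorphic spheres}

Fix distinct points $z_1,\dots,z_k\in\Sigma$ and closed cooriented submanifolds
$Y_i\subset\bar M$ of codimensions $m_i$, with $\sum_im_i=d(B)$. Let
$\bar J=\{\bar J_z\}_{z\in\Sigma}$ be a family of $\bar\om$-compatible almost complex
structures, and let $\Mm^0$ be the space of all $\bar J$-holomorphic maps
$\bar u:\Sigma\to\bar M$. For generic $\bar J$, and after small isotopies of the
$Y_i$, the following holds~\cite[Sections~6.7, 7.3]{MS1}.

\begin{description}
\item[(H4)] {\it The linearized operator $D_{\bar u}$ is onto for every
$\bar u\in\Mm^0$. For every $I\subset\{1,\dots,k\}$ the map
$\bar u\mapsto(\bar u(z_i))_{i\in I}$ on $\Mm^0$ is transverse to
$\prod_{i\in I}Y_i$.}
\end{description}

We assume (H4). Then $\Mm^0$ is an oriented manifold, of dimension
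$d(\kappa[\bar u])$ near $\bar u$. The set
$$
   \Mm^0_Y:=\{\bar u\in\Mm^0\mid[\bar u]=\bar B,\ \bar u(z_i)\in Y_i\mbox{ for all }i\}
$$
is finite, and its signed count is the value of $\GW_{\bar B}$ on the Poincar\'e
duals of the $Y_i$.

\subsection*{Vortices}

Call $J=\{J_z\}$ \emph{admissible} if each $J_z$ is invariant and $\om$-tame, and
equals $J_0$ outside a fixed compact set. The theory of~\cite{CGMS} is set up for tame
structures (see Section~2.1 there). Tangent vectors to $M$ are measured by
$|v|^2=\om(v,J_zv)$. We use the following facts for admissible $J$.

\medskip\noindent{\bf(V1)} \cite[Proposition~2.2, Lemma~2.7]{CGMS}.
The energy density of a solution of~(\ref{eq:vortex}) is
\begin{equation}\label{eq:energy}
   e(u,A):=\left(\tfrac12|d_Au|^2+\eps^{-2}|\mu(u)|^2\right)\dvol_\Sigma
   =u^*\om-d\inner{\mu(u)}{A}.
\end{equation}
The solutions in the class $B$ have total energy $E(B)$, and they take values in a
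compact subset of $M$ that is independent of $\eps\in(0,1]$.

\medskip\noindent{\bf(V2)} \cite[Section~4]{CGMS}.
The linearization of~(\ref{eq:vortex}), with a gauge fixing condition as its second
component, is the Fredholm operator
\begin{equation}\label{eq:D}
   \Dd(\hat u,b)=\bigl(D\hat u+X_b^{0,1},\ \ \eps^{-2}L_u^*\hat u-d_A^*b,\ \
   \eps^{-2}d\mu(u)\hat u+*d_Ab\bigr).
\end{equation}
Here $\hat u$ is a section of $u^*TM/G$, $b\in\Om^1(\Sigma,\g_P)$, $D$ is a real
Cauchy--Riemann operator, and $L_x^*$ is the adjoint of $\eta\mapsto X_\eta(x)$. Up to
terms of order zero, $\Dd$ is complex linear for the structures $J$ on $u^*TM/G$, $*$
on $1$-forms, and $(\phi,\psi)\mapsto(-\psi,\phi)$ on the last two components. The
solution is \emph{regular} if $\Dd$ is onto. In that case $\Mm^\eps$ is a manifold near
it with tangent space $\ker\Dd$, oriented by deforming the terms of order zero until
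$\Dd$ is complex linear. The invariant metric that defines $L_x^*$ only selects a
slice for the gauge group. Such metrics form a convex set, so any of them may be used.

\medskip\noindent{\bf(V3)} \cite[Sections~3--5]{CGMS}.
Let $\Bb$ be the Banach manifold of gauge equivalence classes of pairs $(u,A)$ in the
class $B$ such that $u$ meets a free orbit. Evaluation of $u$ over $z\in\Sigma$,
together with a classifying map, gives a map $\ev_z:\Bb\to M_G$ whose homotopy class
is independent of $z$. Fix a sufficiently small $\eps$. Then $\Mm^\eps\subset\Bb$, and
the first equation in~(\ref{eq:vortex}) has a sequence of Hamiltonian perturbations,
tending to zero, whose moduli spaces $\Mm_\nu\subset\Bb$ are regular and compact. They
are oriented as in (V2). Every sequence of points $x_\nu\in\Mm_\nu$ has a subsequence
converging to a point of $\Mm^\eps$. The integer
$$
   \Phi_B(\alpha):=\int_{\Mm_\nu}\ev_z^*\alpha
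$$
is independent of the perturbation, of $\eps$, and of the admissible family $J$.

\section{The local model}\label{sec:model}

Choose a connection form $\theta\in\Om^1(Z,\g)$, so that $\theta$ is equivariant and
$\theta(X_\eta)=\eta$. By the equivariant coisotropic neighbourhood
theorem~\cite{GuS} and the properness of $\mu$, for small $\delta>0$ the set
$\{|\mu|<2\delta\}$ can be identified with $Z\times\{\xi\in\g\mid|\xi|<2\delta\}$ in
such a way that $G$ acts diagonally and
\begin{equation}\label{eq:model}
   \mu(x,\xi)=\xi,\qquad \om=\pi^*\bar\om-d\inner{\xi}{\theta}.
\end{equation}
Here $\pi(x,\xi):=[x]\in\bar M$. Put $H:=\ker\theta\times0\cong\pi^*T\bar M$, and let
$V_\eta:=(0,\eta)$ for $\eta\in\g$. Every tangent vector is uniquely a sum
\begin{equation}\label{eq:split}
   w+X_\phi+V_\psi,\qquad w\in H,\quad\phi,\psi\in\g,
\end{equation}
where $X_\phi$ generates the diagonal action. Define invariant almost complex
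structures by
\begin{equation}\label{eq:J}
   J_z(w+X_\phi+V_\psi):=\bar J_zw-X_\psi+V_\phi .
\end{equation}
Along $Z$ the vector $v$ in~(\ref{eq:split}) satisfies
$\om(v,J_zv)=\bar\om(w,\bar J_zw)+|\phi|^2+|\psi|^2$. So, after shrinking $\delta$,
every $J_z$ is tame on $\{|\mu|<2\delta\}$.

For a $\g$-valued $1$-form $b$ on $\Sigma$ put $Q(b):=\frac12*[b\wedge b]$. Then
$Q(\pm*b)=Q(b)$ and $|Q(b)|\le q|b|^2$, with a constant $q$ that depends only on $\g$.
Shrink $\delta$ so that $q\delta\le1$, and set
$$
   U:=\{x\in M\mid|\mu(x)|<\delta\}.
$$
In the chart $J\mapsto(J+J_0)^{-1}(J-J_0)$ the tame structures form a convex
set~\cite[Section~2.5]{MS2}. An invariant cutoff function therefore yields an
admissible family $J$ that is given by~(\ref{eq:J}) on the closure of $U$.
\emph{We use this $J$ from now on.}

Let $(u,A)$ be a pair with values in $U$, defined over an open subset of $\Sigma$.
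Write $u=(x,\xi)$ and
$$
   \bar u:=\pi\circ u,\qquad A_0:=-x^*\theta,\qquad
   a:=A-A_0,\qquad\nabla:=d_{A_0},\qquad h:=*F_{A_0}.
$$
Thus $\bar u$ is a map to $\bar M$, $A_0$ is a connection, $\xi$ and $h$ are sections
of $\g_P$, and $a=\theta(d_Au)$ is a $1$-form with values in $\g_P$.

\begin{lemma}\label{le:split}
With respect to the splitting~(\ref{eq:split}),
\begin{equation}\label{eq:dbar}
   \bar\p_{J,A}(u)=\bar\p_{\bar J}(\bar u)+X_{a+*\nabla\xi}^{0,1}.
\end{equation}
The pair $(u,A)$ solves~(\ref{eq:vortex}) if and only if $\bar u$ is
$\bar J$-holomorphic, $a=-*\nabla\xi$, and
\begin{equation}\label{eq:xi}
   \nabla^*\nabla\xi+\eps^{-2}\xi+Q(\nabla\xi)+h=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta(d_{A_0}x)=0$, we have $d_Au=d\bar u+X_a+V_{\nabla\xi}$. For every
$1$-form $b$ we have $V_b^{0,1}=JX_b^{0,1}=X_{*b}^{0,1}$. This gives~(\ref{eq:dbar}).
In holomorphic coordinates $s+it$ the $ds$-component of $X_b^{0,1}$ is
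$\frac12(X_{b_s}+V_{b_t})$, so $X_b^{0,1}$ vanishes only if $b$ does. Finally, if
$a=-*\nabla\xi$, then
$$
   *F_A=h+*d_{A_0}a+Q(a)=h+\nabla^*\nabla\xi+Q(\nabla\xi).
$$
This turns the second vortex equation into~(\ref{eq:xi}).
\end{proof}

\begin{thmB}
Let $\bar u\in\Mm^0$ represent $\bar B$. For small $\eps$ there is exactly one point
$[u,A]\in\Mm^\eps$ with $u(P)\subset U$ and $\pi\circ u=\bar u$. It satisfies
$\sup|\xi|=O(\eps^2)$ and $\sup|a|=O(\eps)$.
\end{thmB}

\begin{thmC}
For small $\eps$ the solution in Theorem~B is regular, and near it the projection
$[u,A]\mapsto\pi\circ u$ is an orientation preserving local diffeomorphism from
$\Mm^\eps$ to $\Mm^0$.
\end{thmC}

To express the constraints, put $O_i:=U\cap\pi^{-1}(\bar M\setminus Y_i)$ and consider
the closed set
$$
   \Cc:=\{[u,A]\in\Bb\mid u(z_i)\notin O_i\mbox{ for }i=1,\dots,k\}.
$$
Here $u(z)$ denotes the orbit onto which $u$ maps the fibre over $z$. The condition is
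thus that, for each $i$, either $u(z_i)$ lies outside $U$ or it projects into $Y_i$.

\begin{thmD}
Suppose that $m_i<2N$ for all $i$. For small $\eps$, every
$[u,A]\in\Mm^\eps\cap\Cc$ satisfies $u(P)\subset U$.
\end{thmD}

\section{Proof of Theorem B}\label{sec:B}

Since $\kappa[\bar u]=B$, the bundle $\bar u^*Z$ is isomorphic to $P$. So $\bar u$ has
an equivariant lift $x:P\to Z$, and any two lifts differ by a unique gauge
transformation. Fixing $x$ fixes the gauge, and also $\nabla$ and $h$. By
Lemma~\ref{le:split} we must show that~(\ref{eq:xi}) has exactly one solution with
$\|\xi\|<\delta$, and estimate it. In this section $\|\cdot\|$ is the supremum norm,
and constants may depend on $\bar u$ but not on $\eps$.

At a point where the norm of a section $\eta$ of $\g_P$ is maximal,
\begin{equation}\label{eq:max}
   \inner{\nabla^*\nabla\eta}{\eta}=\tfrac12d^*d|\eta|^2+|\nabla\eta|^2
   \ge|\nabla\eta|^2 .
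\end{equation}

\medskip\noindent{\bf Step 1.} {\it The operator $L:=\nabla^*\nabla+\eps^{-2}$
satisfies}
\begin{equation}\label{eq:L}
   \|\eta\|\le\eps^2\|L\eta\|,\qquad\|\nabla\eta\|^2\le c\,\|\eta\|\,\|L\eta\|.
\end{equation}

\noindent
The first inequality follows from~(\ref{eq:max}), and it implies
$\|\nabla^*\nabla\eta\|\le2\|L\eta\|$. The interior $W^{2,p}$-estimate for
$\nabla^*\nabla$ with $p>2$, rescaled to discs of size $r$, gives
$$
   \|\nabla\eta\|\le c'\left(r^{-1}\|\eta\|+r\|\nabla^*\nabla\eta\|\right),
   \qquad0<r\le1 .
$$
Take $r^2=\|\eta\|/\|L\eta\|$ to obtain the second inequality.

\medskip\noindent{\bf Step 2.} {\it For small $\eps$, every solution of~(\ref{eq:xi})
with $\|\xi\|<\delta$ has $\|L\xi\|\le2\|h\|$.}

\medskip\noindent
Pair~(\ref{eq:xi}) with $\xi$ at a maximum of $|\xi|$. Since $q\delta\le1$, we have
$|\inner{Q(\nabla\xi)}{\xi}|\le|\nabla\xi|^2$, and so~(\ref{eq:max}) gives
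$\|\xi\|\le\eps^2\|h\|$. Now by~(\ref{eq:xi}) and~(\ref{eq:L}),
$$
   \|L\xi\|\le\|h\|+q\|\nabla\xi\|^2\le\|h\|+qc\,\eps^2\|h\|\,\|L\xi\| .
$$
The claim follows once $qc\,\eps^2\|h\|\le1/2$.

\medskip\noindent{\bf Step 3.} {\it For small $\eps$, equation~(\ref{eq:xi}) has
exactly one solution with $\|L\xi\|\le2\|h\|$.}

\medskip\noindent
The operator $L$ is bijective on smooth sections. By~(\ref{eq:L}) its inverse extends
to an operator from $C^0$ to $C^1$ with
$\|\nabla L^{-1}\chi\|\le\sqrt c\,\eps\|\chi\|$. In terms of $\chi=L\xi$ the equation
reads
$$
   \chi=-h-Q(\nabla L^{-1}\chi).
$$
On the ball $\|\chi\|\le2\|h\|$ the last term has size and Lipschitz constant
$O(\eps^2)$. So the right hand side is a contraction of this ball and has a unique
fixed point. The section $\xi=L^{-1}\chi$ lies in $W^{2,p}$ for all $p<\infty$, and is
smooth by elliptic regularity.

By~(\ref{eq:L}) this solution has $\|\xi\|\le2\eps^2\|h\|<\delta$ and
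$\|a\|=\|\nabla\xi\|=O(\eps)$. Together with Step~2, this proves Theorem~B. \qed

\section{Proof of Theorem C}\label{sec:C}

In~(\ref{eq:D}) we use an invariant metric which on $U$ gives the
vector~(\ref{eq:split}) the squared length $|w|^2+|\phi|^2+|\psi|^2$. Then
$\hat u=w+X_\phi+V_\psi$ satisfies
$$
   L_u^*\hat u=\phi,\qquad d\mu(u)\hat u=\psi+[\phi,\xi].
$$
Write the unknowns as $w$ and $\zeta:=(b,\phi,\psi)$. In the target, identify the
$(0,1)$-forms with values in $\ker d\pi$ with $\Om^1(\Sigma,\g_P)$ by the complex
linear isomorphism $b\mapsto X_b^{0,1}$. We claim that $\Dd$ is the member $t=1$ of
the family
$$
   \Dd_t=\begin{pmatrix}D_{\bar u}&0\\ tR&\Kk_t\end{pmatrix},\qquad
   \Kk_t\zeta=\begin{pmatrix}
      b+d_A\phi+*d_A\psi\\ \eps^{-2}\phi-d_A^*b\\ \eps^{-2}\psi+*d_Ab
   \end{pmatrix}
   +t\begin{pmatrix}-*[a,\psi]\\0\\ \eps^{-2}[\phi,\xi]\end{pmatrix},
$$
where $R$ has order zero.

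The first row of $\Dd_1$ is read off from~(\ref{eq:dbar}). The operator $R$ has order
zero because the symbol of $\Dd$ preserves the splitting. The last two components of
$\Kk_1$ come from~(\ref{eq:D}). The first is the variation of $a+*\nabla\xi$. In the
direction $(V_\psi,b)$ the map $x$ is fixed, so this variation is
$b+*\nabla\psi=b+*d_A\psi-*[a,\psi]$. In the gauge direction $(X_\phi,-d_A\phi)$ it
vanishes, because $a+*\nabla\xi=0$. Hence in the direction $(X_\phi,0)$ it is
$d_A\phi$. This proves the claim.

The operator $\Kk_0$ is elliptic and complex linear. It is the sum of
${\rm diag}(1,\eps^{-2},\eps^{-2})$ and a formally skew-adjoint operator. Therefore
$$
   \inner{\Kk_t\zeta}{\zeta}_{L^2}\ge
   \bigl(1-c\,\eps\sup|a|-c\sup|\xi|\bigr)
   \bigl(\|b\|_{L^2}^2+\eps^{-2}\|\phi\|_{L^2}^2+\eps^{-2}\|\psi\|_{L^2}^2\bigr)
$$
for $0\le t\le1$, where $c$ depends only on $\g$. By Theorem~B the first factor is
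positive for small $\eps$. Then $\Kk_t$ and its adjoint are injective, so $\Kk_t$ is
invertible.

Since $D_{\bar u}$ is onto, every $\Dd_t$ is onto, and its kernel projects
isomorphically to $\ker D_{\bar u}$. For $t=0$ the projection preserves orientations,
because $\Dd_0$ is the direct sum of $D_{\bar u}$ and a complex linear isomorphism. By
continuity it does so for $t=1$, where it is the differential of
$[u,A]\mapsto\pi\circ u$. \qed

\section{Proof of Theorem D}\label{sec:D}

\begin{lemma}\label{le:gradient}
There is a constant $c$ such that every solution of~(\ref{eq:vortex}) in the class
$B$, with $0<\eps\le1$, satisfies $\sup|d_Au|\le c/\eps$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $(u_\nu,A_\nu)$ with parameters $\eps_\nu$ such that
$c_\nu:=\sup|d_{A_\nu}u_\nu|$ satisfies $\eps_\nu c_\nu\to\infty$. Choose a
stereographic coordinate $z=s+it$ centred at a point where the supremum is attained.
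Scale it so that the metric is $c_\nu^{-2}\lambda_\nu^2|dz|^2$ with $\lambda_\nu\to1$
in $C^\infty_{\rm loc}(\C)$. In radial gauge a connection is the radial integral of
its curvature, so the second vortex equation gives
$$
   A_\nu(z)=-\frac{s\,dt-t\,ds}{(\eps_\nu c_\nu)^2}
   \int_0^1r\,\lambda_\nu(rz)^2\mu(u_\nu(rz))\,dr .
$$
By (V1) the $u_\nu$ take values in a compact set, so $A_\nu\to0$ in $C^0_{\rm loc}$.
Hence $du_\nu=d_{A_\nu}u_\nu-X_{A_\nu}(u_\nu)$ is locally bounded, and the same formula
shows that $A_\nu\to0$ in $C^1_{\rm loc}$.

The equation $\bar\p_J(u_\nu)=-X_{A_\nu}(u_\nu)^{0,1}$ now bounds $u_\nu$ in
$W^{2,p}_{\rm loc}$ for $p>2$; see~\cite[Appendix~B]{MS1}. A subsequence converges in
$C^1_{\rm loc}$ to a map $v:\C\to M$ which is holomorphic for one of the tame
structures in the family $J$. It has finite energy, relatively compact image, and
$|dv(0)|=1$. By removal of singularities it extends to a sphere of positive symplectic
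area, contrary to (H2).
\end{proof}

\begin{lemma}\label{le:bad}
There is a constant $\hbar>0$ such that every solution as in
Lemma~\ref{le:gradient} with $u(z)\notin U$ has energy at least $\hbar$ in the disc of
radius $\eps$ about $z$.
\end{lemma}

\begin{proof}
By (V1) and Lemma~\ref{le:gradient}, the function $|\mu(u)|$ has Lipschitz constant
$O(1/\eps)$. So $|\mu(u)|\ge\delta/2$ on the disc of radius $c'\eps$ about $z$, with
$c'\in(0,1]$ independent of the solution. Integrate $\eps^{-2}|\mu(u)|^2$ over this
disc.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\eps_\nu\to0$ and $[u_\nu,A_\nu]\in\Mm^{\eps_\nu}\cap\Cc$. It suffices to find a
subsequence along which $u_\nu(P)\subset U$. The measures $e_\nu:=e(u_\nu,A_\nu)$ have
mass $E(B)$, so we may assume that they converge weakly to a measure $\sigma$.

\medskip\noindent{\bf Step 1.} {\it There are a finite set $W\subset\Sigma$, a sphere
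$\bar u\in\Mm^0$ and a subsequence such that, over each compact subset of
$\Sigma\setminus W$, the map $u_\nu$ eventually takes values in $U$ and
$\bar u_\nu:=\pi\circ u_\nu$ converges smoothly to $\bar u$.}

\medskip\noindent
Where $u_\nu$ takes values in $U$, the map $\bar u_\nu$ is $\bar J$-holomorphic by
Lemma~\ref{le:split}, and its energy density is at most a constant times $e_\nu$. A
sequence of $\bar J$-holomorphic discs of sufficiently small energy has locally bounded
derivatives~\cite[Chapter~4]{MS1}. Decrease $\hbar$ accordingly, and let $W$ be the
finite set of points $w$ with $\sigma(\{w\})\ge\hbar$.

Every other point is the centre of a closed disc $D$ with $\sigma(D)<\hbar$, so that
$\int_De_\nu<\hbar$ for large $\nu$. Over smaller discs, $u_\nu$ eventually takes
values in $U$ by Lemma~\ref{le:bad}, and $d\bar u_\nu$ is bounded. So a subsequence of
$\bar u_\nu$ converges in $C^\infty_{\rm loc}(\Sigma\setminus W)$. The limit has finite
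energy and extends over $W$ by removal of singularities.

\medskip\noindent{\bf Step 2.} {\it $\sigma=\bar u^*\bar\om$ on $\Sigma\setminus W$,
and $\sigma(\{w\})\ge\tau N$ for every $w\in W$.}

\medskip\noindent
Where $u_\nu$ takes values in $U$, equations~(\ref{eq:energy}) and~(\ref{eq:model})
give
$$
   e_\nu=\bar u_\nu^*\bar\om-d\rho_\nu,\qquad
   \rho_\nu:=\inner{\mu(u_\nu)}{A_\nu+u_\nu^*\theta}
   =\inner{\mu(u_\nu)}{\theta(d_{A_\nu}u_\nu)} .
$$
The $L^1$-norm of $\rho_\nu$ is at most
$c\|\mu(u_\nu)\|_{L^2}\|d_{A_\nu}u_\nu\|_{L^2}=O(\eps_\nu)$. This proves the first
assertion.

By Fubini's theorem, after passing to a subsequence, there is a small disc $D$ about
$w$ with $D\cap W=\{w\}$ and $\int_{\p D}\rho_\nu\to0$. Extend the loops
$\bar u_\nu|_{\p D}$ to maps $\bar v_\nu:D\to\bar M$ that converge to $\bar u|_D$ in
$C^1$. Trivialize $P$ over $D$, so that $u_\nu$ becomes a map $D\to M$. Push its
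boundary loop $(x,\xi)$ linearly to $(x,0)$, and then lift to $Z$ the contraction of
$\bar u_\nu|_{\p D}$ given by $\bar v_\nu$. This produces a cylinder in $U$ that ends
in a single orbit in $Z$. Attaching it to $u_\nu|_D$ gives a disc $v_\nu\in\Vv$. By
(H3), (\ref{eq:model}), (\ref{eq:energy}) and Stokes' theorem,
\begin{align*}
   \tau\,{\rm m}(v_\nu)
   &=\int_Du_\nu^*\om+\int_{\p D}\inner{\mu(u_\nu)}{u_\nu^*\theta}
     -\int_D\bar v_\nu^*\bar\om\\
   &=\int_De_\nu+\int_{\p D}\rho_\nu-\int_D\bar v_\nu^*\bar\om .
\end{align*}
Since $\sigma(\p D)=0$, this converges to
$\sigma(D)-\int_D\bar u^*\bar\om=\sigma(\{w\})>0$. So for large $\nu$ the index
${\rm m}(v_\nu)$ is positive, and hence at least $N$.

\medskip\noindent{\bf Step 3.} {\it $W$ is empty.}

\medskip\noindent
Suppose not. By Step~2, $\int\bar u^*\bar\om\le E(B)-\tau N|W|$. Both $B=[u_\nu]$ and
$\kappa[\bar u]$ are spherical, so~(\ref{eq:monotone}) shows that $\Mm^0$ has dimension
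at most $d(B)-2N|W|$ near $\bar u$. Let $I:=\{i\mid z_i\notin W\}$. For $i\in I$ and
large $\nu$ we have $u_\nu(z_i)\in U\setminus O_i$, and hence $\bar u(z_i)\in Y_i$. So
(H4) implies $\sum_{i\in I}m_i\le d(B)-2N|W|$, that is,
$$
   2N|W|\le\sum_{i\notin I}m_i .
$$
The points $z_i$ are distinct, so the sum has at most $|W|$ terms, each less than $2N$.
This is a contradiction.

Thus Step~1 applies to the compact set $\Sigma$, and $u_\nu(P)\subset U$ for large
$\nu$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Both sides of the formula are multilinear, so we may replace each $\alpha_i$ by a
nonzero multiple, and take $\alpha_i=1$ if $m_i=0$. By Thom's theorem~\cite{Th} we may
then assume that $\kappa(\alpha_i)$ is Poincar\'e dual to a closed cooriented
submanifold $Y_i\subset\bar M$, possibly empty. Choose $\bar J$ and the $Y_i$ to satisfy
(H4), and choose $U$ and $J$ as in Section~\ref{sec:model}. Put
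$Y:=Y_1\times\cdots\times Y_k$. On the open subset of $\Bb$ where all $u(z_i)$ lie in
$U$, define
$$
   \bev([u,A]):=\bigl(\pi(u(z_1)),\dots,\pi(u(z_k))\bigr)\in\bar M^k .
$$
Within this open set $\Cc$ coincides with $\bev^{-1}(Y)$.

\medskip\noindent{\bf Step 1.} {\it For small $\eps$ the set $\Mm^\eps\cap\Cc$ consists
of finitely many regular solutions with values in $U$. At each of them
$\bev|_{\Mm^\eps}$ is transverse to $Y$, and the intersection signs add up to
$\GW_{\bar B}(\kappa(\alpha_1),\dots,\kappa(\alpha_k))$.}

\medskip\noindent
By Theorem~D, a point of $\Mm^\eps\cap\Cc$ takes values in $U$. By
Lemma~\ref{le:split} it projects to a sphere $\bar u\in\Mm^0$ with
$\bar u(z_i)\in Y_i$ and $\kappa[\bar u]=B$. By Proposition~\ref{prop:kirwan},
$[\bar u]=\bar B$. So projection defines a map $\Mm^\eps\cap\Cc\to\Mm^0_Y$. The set
$\Mm^0_Y$ is finite, so for small $\eps$ Theorems~B and~C apply to all its elements. By
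Theorem~B the map is bijective. Regularity, transversality and the agreement of signs
follow from Theorem~C and (H4).

\medskip\noindent{\bf Step 2.} {\it Fix such an $\eps$, small enough for {\rm(V3)}. For
large $\nu$ the conclusion of Step~1 also holds for the perturbed moduli space
$\Mm_\nu$.}

\medskip\noindent
By Step~1, each point of $\Mm^\eps\cap\Cc$ is a nondegenerate solution of the index zero
problem formed by~(\ref{eq:vortex}) and the condition $\bev\in Y$. By the ordinary
implicit function theorem it continues to a locally unique point of $\Mm_\nu\cap\Cc$,
which is nondegenerate and has the same sign. There are no other points for large $\nu$,
by the compactness in (V3) and because $\Cc$ is closed.

\medskip\noindent{\bf Step 3.} {\it The signed count of $\Mm_\nu\cap\Cc$ is
$\Phi_B(\alpha_1\smile\cdots\smile\alpha_k)$.}

\medskip\noindent
The map $\pi$ identifies $H^*_G(U)$ with $H^*(\bar M)$, and $H^*_G(U,O_i)$ with
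$H^*(\bar M,\bar M\setminus Y_i)$. Let $t_i$ be the Thom class of $Y_i$ in the latter
group. The classes $\alpha_i$ and $t_i$ have the same image in $H^*_G(U)$. The
Mayer--Vietoris sequence
$$
   H^*_G(M,O_i)\longrightarrow H^*_G(M)\oplus H^*_G(U,O_i)\longrightarrow H^*_G(U)
$$
therefore gives a class $\hat\alpha_i\in H^{m_i}_G(M,O_i)$ that restricts to both. The
product
$$
   \ev_{z_1}^*\hat\alpha_1\smile\cdots\smile\ev_{z_k}^*\hat\alpha_k
   \in H^{d(B)}(\Mm_\nu,\Mm_\nu\setminus\Cc)
$$
is a lift of $\ev_z^*(\alpha_1\smile\cdots\smile\alpha_k)$. Near the finite set
$\Mm_\nu\cap\Cc$ it equals $\bev^*(t_1\times\cdots\times t_k)$, the pullback of the
Thom class of $Y$. By excision, its value on $[\Mm_\nu]$ is the sum of the intersection
signs. This proves Step~3 and Theorem~A. \qed

\appendix
\section{The Kirwan map in degree two}\label{app:kirwan}

\begin{proposition}\label{prop:kirwan}
Under {\rm(H1)} the map $\kappa:H_2(\bar M;\Z)\to H_2^G(M;\Z)$ is injective.
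\end{proposition}

When the critical set of $|\mu|^2$ is compact, this is a special case of the integral
Kirwan theorem of Pomerleano and Teleman~\cite{PT}, whose proof uses Morava $K$-theory.
In degree two there is an elementary argument.

We use the Morse stratification of $|\mu|^2$; see~\cite[Sections~3--5]{K}
and~\cite{Le}. It gives an exhaustion of $M$ by invariant open sets
$M_0\subset M_1\subset\cdots$ with the following properties. The set $M_0$
equivariantly deformation retracts onto $Z$. For $j\ge1$ the set
$S=M_j\setminus M_{j-1}$ is a closed submanifold of $M_j$, of constant positive
codimension. It equivariantly deformation retracts onto a set $C$ such that $\mu(C)$ is
a single adjoint orbit. At $x\in C$ the element $\beta=\mu(x)$ satisfies $X_\beta(x)=0$
and acts invertibly on the fibre $\Nn_x$ of the normal bundle of $S$. The polar
decomposition of this action, extended by the retraction, gives $\Nn$ an invariant
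complex structure.

\begin{proof}
A \emph{swept torus} is a map $(s,t)\mapsto g(s)\gamma(t)$, where $g:[0,1]\to G$ starts
at the identity and $\gamma$ is a loop fixed pointwise by $g(1)$. Superscripts denote
fixed point sets.

\medskip\noindent{\bf Step 1.} {\it For $g\in G$, every loop in $S^g$ is homotopic in
$S^g$ to a loop in $C$ on which $\mu$ is constant.}

\medskip\noindent
Retract the loop into $C^g$. Its image under $\mu$ lies in a component $\Oo$ of
$\mu(C)^g$. This component is an adjoint orbit of the identity component of the
centralizer of $g$, so it is simply connected. By equivariance,
$\mu:C^g\cap\mu^{-1}(\Oo)\to\Oo$ is a fibre bundle. Lift a contraction of the image loop.

\medskip\noindent{\bf Step 2.} {\it Every swept torus in $M_j$ vanishes in
$H_2^G(M_j;\Z)$.}

\medskip\noindent
For $j=0$, retract the torus into $Z$. Its projection to $\bar M$ factors through a
circle, so its class is zero. For $j\ge1$ it suffices, by induction, to deform the torus
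through swept tori into $M_{j-1}$. Put $g:=g(1)$ and let $F$ be the component of $M_j^g$
containing $\gamma$.

If $F\not\subset S$, then $F\cap S$ has positive codimension in $F$. The codimension is
even, because the normal bundle is $\Nn^g$. So $\gamma$ can be pushed off $S$ within $F$.

If $F\subset S$, we may assume by Step~1 that $\gamma$ lies in $C\cap\mu^{-1}(\beta)$ for
some $\beta$. Then $g$ commutes with $\exp(r\beta)$ for all real $r$, and both fix
$\gamma$. Choose a common eigenvector of $g$ and $\beta$ in $\Nn_{\gamma(0)}$. The
eigenvalue of $\beta$ is imaginary and nonzero, so some $g'=g\exp(r\beta)$ fixes this
vector. Prolong the path $g(s)$ along $g\exp(r\beta)$ to $g'$. The component of
$M_j^{g'}$ containing $\gamma$ is not contained in $S$, so we are in the first case.

\medskip\noindent{\bf Step 3.} {\it The map $H_2^G(M_{j-1};\Z)\to H_2^G(M_j;\Z)$ is
injective.}

\medskip\noindent
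Its kernel is the image of $H_3^G(M_j,M_{j-1})\cong H^G_{3-{\rm codim}\,S}(S)$. This
group vanishes unless $\Nn$ is a complex line bundle. In that case it is $H_1^G(S)$,
which is generated by loops in $S$ because $G$ is connected. So the kernel is generated
by the normal circle bundles over loops $\gamma$ in $S$, regarded as tori in $M_{j-1}$ by
means of an invariant tubular neighbourhood. By Step~1 we may take $\gamma$ in
$C\cap\mu^{-1}(\beta)$. Then $\exp(r\beta)$ rotates the fibres over $\gamma$ at a
constant nonzero speed. One full rotation of a section sweeps out the circle bundle,
which therefore vanishes in $H_2^G(M_{j-1};\Z)$ by Step~2.

\medskip
Since $H_2^G(M_0)=H_2(\bar M)$ and $H_2^G(M)$ is the direct limit of the groups
$H_2^G(M_j)$, the proposition follows.
\end{proof}

\end{document}
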